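# The harmonic transvector algebra in any number of vector variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Bie, Eelbode and Roels decomposed the scalar polynomials that are harmonic in two vector variables in $\mathbb R^m$, $m>4$. They gave explicit embeddings, projections, and the action of a transvector algebra. We solve the same problem for any number $n$ of variables, every $m\ge3$, and values in any irreducible $\mathrm{Spin}(m)$-module. No stable-range condition relating $m$ and $n$ is needed. As a consequence we obtain bases with explicit rational matrices for all unitary highest weight $\mathfrak{sp}(2n)$-modules Howe dual to $O(m)$, including the singular ones.

## 1. Introduction

Let $\mathcal P$ be the space of complex polynomials in $x_1,\dots,x_n\in\mathbb R^m$, where $m\ge3$. Put $\mathcal K=\mathcal P\cap\ker(\Delta_1,\dots,\Delta_n)$. Let $\pi:\mathcal P\to\mathcal K$ be the projection along the ideal $(|x_1|^2,\dots,|x_n|^2)$. It is the product of the $n$ classical harmonic projectors, and it is orthogonal for the Fischer inner product.

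The *harmonic transvector algebra* $Z_n$ is the algebra of operators on $\mathcal K$ generated by functions of the Euler operators $\mathbb E_j$ and by
$$C_{ij}=\pi\langle x_i,x_j\rangle,\qquad S_{ij}=\pi\langle x_i,\partial_j\rangle,\qquad A_{ij}=\langle\partial_i,\partial_j\rangle\qquad(i\ne j).$$

### Previous results

For $n=2$ and $m>4$, De Bie, Eelbode and Roels [DER] proved that $\mathcal K\cong\bigoplus_{k\ge l}\mathbb V[k,l]\otimes\mathcal H_{k,l}$ under $Z_2\times SO(m)$. They gave the basis $C_{12}^iS_{21}^j$ of $\mathbb V[k,l]$, the action of the generators on it, and the projection onto each summand.

For general $n$, the best results I know are the following.

- Abstract Howe duality [KV] and the multiplicities in $\mathcal K$ (by Okada's Pieri rule [O]) are known for all $m,n$.
- Separation into invariants and pluriharmonic polynomials is unique for $m\ge2n-1$ (Lávička [L]). It fails for every $m<2n-1$ (Beďatš [Be], who also finds generators of the relations).
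- Standard monomial bases for all $O(m)$-types are known in the stable range $m>2n$ (Jackson [J]; see also Kim–Lee [KL]).
- For all $m,n$, Erickson and Hunziker [EH] give bases of the modules of $O(m)$-covariants whose type is an exterior power. They explain why other types seem beyond their method.
- Ibukiyama and Zagier [IZ] treat the invariant part of $\mathcal K$. For $m=3,4$ one can use $SU(2)$ coupling theory.

Outside the stable range, monomials in the generators are no longer independent. For example, take $m=3$, $n=4$. The six monomials in the $C_{ij}$ of multidegree $(2,2,2,2)$ become dependent when applied to $1$, because the Gram determinant vanishes.

### What is new

For **all** $n\ge1$ and $m\ge3$, and for **all** types, we give:

1. an explicit decomposition into irreducible summands, with a closed formula for every projection (Theorem 1);
2. the action of all generators of $Z_n$ and $\mathfrak{sp}(2n)$ on the resulting bases (Theorem 2);
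3. the duality for $Z_n\times O(m)$, with an explicit basis of every simple $Z_n$-module that occurs (Theorem 3).

Theorems 1 and 2 allow values in any irreducible $\mathrm{Spin}(m)$-module. The abstract part of Theorem 3 follows quickly from [KV], in the spirit of [vdH]. The main content is the explicit part.

Several ideas come from elsewhere. Describing covariants through the stabiliser of a vector is the helicity method [JW]. Products along strings, combined with Lagrange interpolation, are modelled on Molev's basis of finite-dimensional $\mathfrak{sp}(2n)$-modules [M]. Lemma 3 is an instance of Euler–Jacobi vanishing. The constants in §5.1 are classical [Go, Br], and we rederive them in our normalisation.

## 2. Statement of results

### Weights and symbols

Let $G=\mathrm{Spin}(m)$, and let $K=\mathrm{Spin}(m-1)$ be the stabiliser of the last basis vector $e=e_m$. Put $r=\lfloor m/2\rfloor$ and $s=\lfloor(m-1)/2\rfloor$. We write $\mathbb N=\{0,1,\dots\}$.

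"Weight" means highest weight. The letters $\lambda,\mu,\nu$ denote weights of $G$, with irreducible unitary modules $E_\lambda$. The letters $\xi,\eta,\zeta$ denote weights of $K$, with modules $E'_\eta$. The $\delta_i$ are the unit coordinate vectors. For a weight $\kappa$ of $\mathfrak{so}(N)$ put
$$\hat\kappa_i=\kappa_i+\tfrac N2-i,\qquad b_a(\kappa)=\prod_i(a^2-\hat\kappa_i^2),\qquad P(\kappa)=\prod_i(\mathrm i\,\hat\kappa_i).$$
Thus $P^2=b_0$. For $y<0$ we set $\sqrt y=\mathrm i\sqrt{|y|}$.

The branching rule is $E_\lambda=\bigoplus_{\eta\prec\lambda}E'_\eta$, where $\eta\prec\lambda$ means
$$|\hat\lambda_1|>|\hat\eta_1|>|\hat\lambda_2|>|\hat\eta_2|>\cdots,\quad\text{with consecutive gaps in }\tfrac12+\mathbb N. \tag{1}$$
We fix these identifications by the Gelfand–Tsetlin bases recalled in §3.

A *covariant* is a polynomial map $F:\mathbb R^m\to\operatorname{Hom}(E_\lambda,E_\mu)$ with $F(gx)=gF(x)g^{-1}$ for $g\in G$. The map $F(e)$ commutes with $K$, so it is given by one scalar for each element of
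$$X(\mu,\lambda)=\{\eta:\eta\prec\lambda,\ \eta\prec\mu\}.$$
We call this function on $X(\mu,\lambda)$ the *symbol* of $F$. Every function on $X(\mu,\lambda)$ is the symbol of a unique equivariant map on the unit sphere. In particular, a homogeneous covariant is determined by its degree and symbol.

Write $\mu\sim\lambda$ in either of two cases:

- $\mu=\lambda\pm\delta_i$ is a weight. This step has *level* $h=(\hat\lambda_i+\hat\mu_i)/2$.
- $m$ is odd, $\lambda_r>0$ and $\mu=\lambda$. This step is a *loop*, and has level $h=0$.

It is standard that
$$\mathbb C^m\otimes E_\lambda\cong\bigoplus_{\mu\sim\lambda}E_\mu.\tag{2}$$
Let $T_{\mu\lambda}(x):E_\lambda\to E_\mu$ be the linear covariant with symbol
$$P\ \text{ for a loop},\qquad \sqrt{b_h}\ \text{ for any other step}.\tag{3}$$
It exists by Lemma 1.

### The embeddings

Given $\lambda,\mu$, put $p_i=\min(\hat\lambda_i,\hat\mu_i)$ and $q_i=\max(\hat\lambda_i,\hat\mu_i)$. The *label* of $\xi\in X(\mu,\lambda)$ is the pair $(t,\epsilon)$, where $t_j=|\hat\xi_j|$, and $\epsilon$ is $1$ if $\xi_s<0$ and $0$ otherwise. The label determines $\xi$. For even $m$, always $\epsilon=0$.

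Consider the following path from $\lambda$ to $\mu$.

1. Lower coordinate $j$ to $|\xi_j|$, for each $j\le s$.
2. If $m$ is even, move coordinate $r$ monotonically to $\mu_r$. If $m$ is odd, make $\epsilon$ loops.
3. Raise coordinate $j$ to $\mu_j$, for each $j\le s$.

By interlacing, all intermediate vectors are weights. Let $\Phi_\xi^{\mu\lambda}(x)$ be the product of the maps $T(x)$ along this path. Its degree is
$$\sum_{i\le r}|\lambda_i-\mu_i|+2\sum_{j\le s}\bigl(\min(\lambda_j,\mu_j)-|\xi_j|\bigr)+\epsilon .$$
By Lemma 2 its symbol is $\phi N_{t,\epsilon}$, where
$$\phi=\prod_{i=1}^r\ \prod_{a=p_i+1/2}^{q_i-1/2}\sqrt{b_a},\qquad N_{t,\epsilon}=P^\epsilon\prod_{j=1}^s\ \prod_{a=t_j+1}^{p_j-1/2}b_a .\tag{4}$$
Here $a$ runs in steps of one. In particular, the order of the steps within stages 1 and 3 does not matter.

### The projection kernels

Put $R_j=\{t_j,t_j+1,\dots,p_j-\frac12\}$ and $R=\bigcup_jR_j$. Let $o(\eta)=2$ if $m$ is odd and $\eta_s\neq0$, and $o(\eta)=1$ otherwise. If $|\hat\eta_j|\in R_j$ for all $j$, set
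$$w_\xi(\eta)=\frac{\prod_{i<j}(\hat\eta_i^2-\hat\eta_j^2)(t_j^2-t_i^2)}{o(\eta)\,P(\eta)^\epsilon\,\prod_j\prod_{a\in R\setminus\{|\hat\eta_j|\}}(a^2-\hat\eta_j^2)}.\tag{5}$$
For all other $\eta\in X(\mu,\lambda)$, set $w_\xi(\eta)=0$. Let $\Psi_\xi^{\lambda\mu}:S^{m-1}\to\operatorname{Hom}(E_\mu,E_\lambda)$ be the equivariant map with symbol
$$\frac{\dim E_\lambda}{\dim E'_\eta}\cdot\frac{w_\xi(\eta)}{\phi(\eta)}.$$

### The theorems

Fix $W=E_{\lambda^0}$. A *pattern* is a chain
$$\tau=(\lambda^0\succ\xi^1\prec\lambda^1\succ\xi^2\prec\cdots\succ\xi^n\prec\lambda^n).$$
Put $E_\tau=E_{\lambda^n}$ and
$$\Phi_\tau=\Phi^{\lambda^0\lambda^1}_{\xi^1}(x_1)\cdots\Phi^{\lambda^{n-1}\lambda^n}_{\xi^n}(x_n),\qquad
\Psi_\tau=\Psi^{\lambda^n\lambda^{n-1}}_{\xi^n}(x_n)\cdots\Psi^{\lambda^1\lambda^0}_{\xi^1}(x_1).$$
Let $d(\tau)\in\mathbb N^n$ be the multidegree of $\Phi_\tau$, and write $|x|^c=\prod_j|x_j|^{c_j}$. Spheres carry their invariant probability measures.

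**Theorem 1 (decomposition and projections).** *For all $n\ge1$, $m\ge3$ and $W$,*
$$\mathcal P\otimes W=\bigoplus_{c\in\mathbb N^n}\bigoplus_\tau|x|^{2c}\,\Phi_\tau E_\tau,\qquad\mathcal K\otimes W=\bigoplus_\tau\pi\Phi_\tau E_\tau .$$
*Each summand is a $G$-module isomorphic to $E_\tau$. For $f\in\mathcal P\otimes W$ of multidegree $k$, put*
$$v_\tau=\int_{(S^{m-1})^n}\Psi_\tau f\ \in E_\tau .$$
*Then $v_\tau=0$ unless $k-d(\tau)\in2\mathbb N^n$, and*
$$f=\sum_\tau|x|^{k-d(\tau)}\Phi_\tau v_\tau,\qquad\pi f=\sum_{d(\tau)=k}\pi\Phi_\tau v_\tau.$$

Write $[t,\epsilon]_{\mu\lambda}=\Phi_\xi^{\mu\lambda}$ if $(t,\epsilon)$ labels some $\xi\in X(\mu,\lambda)$. Otherwise put $[t,\epsilon]_{\mu\lambda}=0$.

**Theorem 2 (action).** *Let $(t,\epsilon)$ label an element of $X(\mu,\lambda)$.*

**(a)** *Let $\nu\sim\mu$ be a step of level $h$. Put $\epsilon'=1-\epsilon$ for a loop and $\epsilon'=\epsilon$ otherwise. Call the step backward in these three cases:*

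- *$\nu=\mu-\delta_i$ with $i\le s$;*
- *$m$ is even and $|\nu_r-\lambda_r|<|\mu_r-\lambda_r|$;*
- *the step is a loop and $\epsilon=1$.*

*If the step is not backward, then $T_{\nu\mu}[t,\epsilon]_{\mu\lambda}=[t,\epsilon']_{\nu\lambda}$. If it is backward, then*
$$T_{\nu\mu}[t,\epsilon]_{\mu\lambda}=\prod_j(h^2-t_j^2)\,|x|^2[t,\epsilon']_{\nu\lambda}+\sum_j\prod_{k\ne j}\frac{h^2-t_k^2}{t_j^2-t_k^2}\,[t-\delta_j,\epsilon']_{\nu\lambda}.$$
*The same formulas, with subscripts reversed, hold for $[t,\epsilon]_{\lambda\mu}T_{\mu\nu}$.*

**(b)** *With $h_j=t_j+\frac12$,*
$$\Delta[t,\epsilon]_{\mu\lambda}=4\sum_{j=1}^s\theta_j\prod_{k=1}^s(h_j-\hat\lambda_k)(h_j-\hat\mu_k)\prod_{k\ne j}\frac{t_j+t_k+1}{t_j-t_k}\,[t+\delta_j,\epsilon]_{\mu\lambda}.$$
*Here $\theta_j=(h_j+p_r)(h_j-q_r)$ for even $m$, and $\theta_j=h_j(t_j+1-\epsilon)$ for odd $m$.*

**(c)** *We have $\langle x,y\rangle\,\mathrm{id}_{E_\lambda}=\sum_{\nu\sim\lambda}c_{\lambda\nu}T_{\lambda\nu}(x)T_{\nu\lambda}(y)$. Here $c_{\lambda\lambda}^{-1}=b_{1/2}(\lambda)$ and*
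$$c_{\lambda,\lambda\pm\delta_i}^{-1}=\prod_{k\ne i}(\hat\lambda_i^2-\hat\lambda_k^2)\cdot\begin{cases}2&m\text{ even},\\ \hat\lambda_i(2\hat\lambda_i\pm1)&m\text{ odd}.\end{cases}$$

**(d)** *For a covariant $F$ of degree $k$, put*
$$T^+F=TF,\qquad T^-F=\tfrac12\Delta(TF)-\Bigl(\tfrac12+\tfrac1{2k+m-4}\Bigr)T\Delta F,$$
*omitting the last term if $k\le1$. Define $FT^\pm$ in the same way, with the factors reversed. Write $O_{ij}^{++},O_{ij}^{+-},O_{ij}^{-+},O_{ij}^{--}$ for $C_{ij},S_{ij},S_{ji},A_{ij}$. If $\Phi_\tau=F_1(x_1)\cdots F_n(x_n)$, then*
$$O^{\alpha\beta}_{j,j+1}\,\pi\Phi_\tau=\sum_{\nu\sim\lambda^j}c_{\lambda^j\nu}\;\pi\bigl(F_1\cdots(F_jT^\alpha_{\lambda^j\nu})(T^\beta_{\nu\lambda^j}F_{j+1})\cdots F_n\bigr).$$
*The remaining generators are given, for distinct $i,j,l$, by*
$$O_{il}^{\alpha\beta}=[O_{ij}^{\alpha-},O_{jl}^{+\beta}]+\frac2{2\mathbb E_j+m-2}\,O_{ij}^{\alpha+}O_{jl}^{-\beta}.$$

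Parts (a) and (b) expand the right side of (d) in the basis $\pi\Phi_\tau$, using the elementary rule
$$\Delta(|x|^{2c}F)=|x|^{2c}\Delta F+2c(2c+2k+m-2)|x|^{2c-2}F.$$
In the same way, (a)–(c) give the matrices of $|x_j|^2$, $\Delta_j$ and $\langle x_j,x_{j+1}\rangle$ on the basis $|x|^{2c}\Phi_\tau$. These operators generate $\mathfrak{sp}(2n)$. All the matrix entries are rational.

Now take $W=\mathbb C$. Let $\Sigma$ be the set of partitions with at most $n$ rows and at most $m$ boxes in the first two columns together. For $\sigma\in\Sigma$, let $U_\sigma$ be the corresponding irreducible $O(m)$-module, and put $\mathbb V[\sigma]=\operatorname{Hom}_{O(m)}(U_\sigma,\mathcal K)$.

If $\sigma$ has $\ell\le m/2$ rows, put $\lambda=\sigma$ and $\varepsilon_\sigma=1$. Otherwise obtain $\lambda$ by replacing the first column of $\sigma$ by one of length $m-\ell$, and put $\varepsilon_\sigma=-1$. In that case $U_\sigma=U_\lambda\otimes\det$. For even $m$, a bar changes the sign of the last coordinate of a $G$-weight, or of every $G$-weight in a pattern.

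**Theorem 3 (duality).** *Under $Z_n\times O(m)$,*
$$\mathcal K\cong\bigoplus_{\sigma\in\Sigma}\mathbb V[\sigma]\otimes U_\sigma .$$
*The $\mathbb V[\sigma]$ are simple and pairwise non-isomorphic. With $\tau$ running over the patterns from $0$ to $\lambda$, a basis of $\mathbb V[\sigma]$ is given by:*

- *for odd $m$, the $\pi\Phi_\tau$ whose total degree is congruent to $|\sigma|$ modulo $2$;*
- *for even $m$ and $\lambda_r>0$, all the $\pi\Phi_\tau$;*
- *for even $m$ and $\lambda_r=0$, the vectors $\pi(\Phi_\tau+\varepsilon_\sigma\Phi_{\bar\tau})$, one for each set $\{\tau,\bar\tau\}$, omitting $\tau=\bar\tau$ when $\varepsilon_\sigma=-1$.*

*Replacing $\pi$ by $|x|^{2c}$, $c\in\mathbb N^n$, gives a basis of the $\mathfrak{sp}(2n)$-module $\operatorname{Hom}_{O(m)}(U_\sigma,\mathcal P)$.*

## 3. Symbols of paths

Put $L_{ab}=e_ae_b^{\mathsf T}-e_be_a^{\mathsf T}$. We use the following part of the Gelfand–Tsetlin formulas ([GT]; see also [IK] at $q=1$).

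**(GT)** The irreducible unitary $\mathfrak{so}(N)$-module of weight $\Lambda$ has an orthonormal basis indexed by chains $\Lambda\succ\kappa\succ\vartheta\succ\cdots$, with the following properties.

- The subalgebra $\mathfrak{so}(N-1)$ preserves $\kappa$, and acts as it does on the corresponding basis of its module of weight $\kappa$.
- The skew-Hermitian operator $L_{N-1,N}$ changes only $\kappa$, by $0$ or $\pm\delta_j$.
- Its entry from $\kappa$ to $\kappa+\delta_j$ is $\alpha_j(\kappa)\,|b_h(\Lambda)b_h(\vartheta)|^{1/2}$, where $h=\hat\kappa_j+\frac12$ and $\alpha_j(\kappa)>0$.
- Its diagonal entry is $0$ for odd $N$. For even $N$ it is $\beta(\kappa)P(\Lambda)P(\vartheta)$, with $\beta(\kappa)\neq0$.

Suppose $X=X(\mu,\lambda)$ is nonempty. Two facts follow from (1).

**(X1)** On $X$, the numbers $|\hat\eta_j|$ run independently through disjoint strings $I_1>\dots>I_s$ of spacing one, with $\max I_j=p_j-\frac12$. For odd $m$ the sign of $\hat\eta_s$ is free. All other $\hat\eta_j$ are positive.

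**(X2)** Each of the numbers $\pm\hat\eta_j$ lies outside each interval $[p_i,q_i]$, on a side independent of $\eta\in X$. Hence $\phi$ is nowhere zero on $X$ and has constant argument.

**Lemma 1.** *Linear covariants with the symbols (3) exist.*

*Proof.* Define a weight $\Lambda$ of $\mathfrak{so}(m+1)$ by $\Lambda_i=\max(|\lambda_i|,|\mu_i|)$ for $i\le r$. For odd $m$, also put $\Lambda_{r+1}=\min(\lambda_r,\mu_r)$. Then $\lambda,\mu\prec\Lambda$. For a loop $P(\Lambda)\neq0$. For any other step $b_h(\Lambda)\neq0$, by strict interlacing.

The $(\mu,\lambda)$-block of $\sum_a\langle x,e_a\rangle L_{a,m+1}$ is a linear covariant. By (GT) and (X2), its symbol is a nonzero constant times (3). ∎

**Lemma 2.** *The products of the $T(x)$ along paths of length $k$ from $\lambda$ to $\mu$ span the covariants of degree $k$. The symbol of such a product equals, on all of $X(\mu,\lambda)$, the product of the functions (3) of its steps.*

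*Proof.* A covariant of degree $k$ is the restriction to the diagonal of an intertwiner $(\mathbb C^m)^{\otimes k}\otimes E_\lambda\to E_\mu$. Iterating (2) proves the first claim.

The second claim is clear at those $\eta$ that interlace every weight on the path. At any other $\eta$ the symbol is zero. Consider the first step at which interlacing fails. By (1), its level satisfies $|h|=|\hat\eta_j|$ for some $j$. So $b_h(\eta)=0$, and the product is zero too. ∎

## 4. The basis and its dual

### Proof of Theorem 2(a)

The definition of $N_{t,\epsilon}$ makes sense whenever $p_j-\frac12-t_j\in\mathbb N$ for all $j$. By (X1), for $\eta\in X$,
$$N_{t,\epsilon}(\eta)=0\quad\text{unless}\quad|\hat\eta_j|\le t_j\ \text{ for all }j.\tag{6}$$
If such a pair $(t,\epsilon)$ is not a label, then either some $t_j$ lies below $I_j$, or $\epsilon=1$ and $t_s=0$. In both cases $N_{t,\epsilon}=0$ on $X$. So $[t,\epsilon]$ has symbol $\phi N_{t,\epsilon}$ in these cases as well.

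If $X(\nu,\lambda)$ is empty, both sides of (a) vanish. Otherwise let $\phi',N'$ be the functions (4) for the pair $(\nu,\lambda)$. In a coordinate $i\le s$, the path defining $[t,\epsilon]_{\mu\lambda}$ crosses the levels
$$t_i+1,\dots,\hat\lambda_i-\tfrac12\qquad\text{and}\qquad t_i+1,\dots,\hat\mu_i-\tfrac12 .$$
Append the step to $\nu$, and apply Lemma 2 and $P^2=b_0$. There are three cases.

- The step is not backward. The symbol is $\phi'N'_{t,\epsilon'}$, as claimed.
- We have $\nu=\mu-\delta_i$ with $i\le s$ and $h=t_i$. The symbol is $\phi'N'_{t-\delta_i,\epsilon}$, and the claimed formula reduces to this single term.
- The step is any other backward step. The symbol is $b_h\phi'N'_{t,\epsilon'}$.

In the last case, $b_h$ is monic of degree $s$ in $h^2$, so Lagrange interpolation gives
$$b_h=\prod_j(h^2-t_j^2)+\sum_j\prod_{k\ne j}\frac{h^2-t_k^2}{t_j^2-t_k^2}\;b_{t_j}.$$
Since $b_{t_j}N'_{t,\epsilon'}=N'_{t-\delta_j,\epsilon'}$, the two sides of (a) have the same symbol. They also have the same degree, so they are equal.

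Reversing a path does not change its symbol. This gives the rule for right multiplication. ∎

**Lemma 3.** *If $\xi,\xi'\in X$ have labels $(t,\epsilon)$ and $(t',\epsilon')$, then $\sum_\eta w_\xi(\eta)N_{t',\epsilon'}(\eta)$ is $1$ for $\xi=\xi'$ and $0$ otherwise.*

*Proof.* If $\epsilon\ne\epsilon'$, the summand is odd under $\eta_s\mapsto-\eta_s$, so the sum vanishes. Assume $\epsilon=\epsilon'$. The powers of $P$ cancel, and the factor $o(\eta)$ turns the sum into a sum over $(|\hat\eta_j|)_j\in R_1\times\dots\times R_s$.

If $t'_j<t_j$ for some $j$, every term vanishes by (6).

If $t'=t$, only the term with $|\hat\eta_j|=t_j$ for all $j$ survives. It equals
$$\frac{\prod_{i<j}(t_i^2-t_j^2)(t_j^2-t_i^2)}{\prod_j\prod_{k\ne j}(t_k^2-t_j^2)}=1.$$

In the remaining case $t'_j\ge t_j$ for all $j$, and $t'\ne t$. Then $N_{t',\epsilon}=P^\epsilon\prod_jg(\hat\eta_j^2)$ for a polynomial $g$ of degree at most $|R|-s-1$. Put $H(y)=\prod_{a\in R}(y-a^2)$, which has simple roots by (X1). Write the Vandermonde factor of (5) as a determinant. The sum becomes a constant multiple of
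$$\det\Bigl(\sum_{a\in R_j}\frac{a^{2k}g(a^2)}{H'(a^2)}\Bigr)_{1\le j\le s,\ 0\le k<s}.$$
The entries of column $k$ add up to the sum of all finite residues of $y^kg(y)/H(y)$. This is zero, because $k+\deg g\le|R|-2$. So the rows are dependent and the determinant vanishes. ∎

### Proof of Theorem 1

First let $n=1$ and fix $\lambda$. The span of all $|x|^{2c}\Phi_\xi^{\mu\lambda}$, with $\mu$ varying, contains $\mathrm{id}_{E_\lambda}$: take $\mu=\lambda$ and $\xi=(\lambda_1,\dots,\lambda_s)$. By Theorem 2(a), this span is closed under left multiplication by the $T(x)$. By Lemma 2 it contains every covariant with source $E_\lambda$.

The integral $\int_{S^{m-1}}\Psi_\xi^{\lambda\mu}\Phi_{\xi'}^{\mu\lambda'}$ is a $G$-map $E_{\lambda'}\to E_\lambda$. It is zero if $\lambda'\neq\lambda$, and a scalar otherwise. In the latter case the integrand has constant trace $\dim E_\lambda\sum_\eta w_\xi(\eta)N_{t',\epsilon'}(\eta)$. Lemma 3 therefore gives
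$$\int_{S^{m-1}}\Psi_\xi^{\lambda\mu}\Phi_{\xi'}^{\mu\lambda'}=\begin{cases}\mathrm{id}&(\lambda,\xi)=(\lambda',\xi'),\\0&\text{otherwise}.\end{cases}\tag{7}$$
By (7) and homogeneity, the $|x|^{2c}\Phi_\xi^{\mu\lambda}$ are linearly independent. The space of covariants is $\operatorname{Hom}_G(E_\lambda,\mathbb C[x]\otimes E_\mu)$, so complete reducibility gives
$$\mathbb C[x]\otimes E_\mu=\bigoplus_{c,\lambda,\xi}|x|^{2c}\Phi_\xi^{\mu\lambda}E_\lambda .$$

Apply this successively to $x_1,\dots,x_n$ to obtain the decomposition of $\mathcal P\otimes W$. The summands with $c\ne0$ span $\ker\pi$, which gives the decomposition of $\mathcal K\otimes W$.

Finally, integrate $\Psi_\tau\Phi_{\tau'}$ over $x_1$, then over $x_2$, and so on. By (7) the result is the identity for $\tau=\tau'$ and zero otherwise. This identifies the coefficients of $f$ as the $v_\tau$. ∎

## 5. The action

### 5.1. A resolvent identity and Theorem 2(c)

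Fix $\eta\prec\lambda$ and put $L_a=L_{am}$ for $a<m$. For $\zeta\prec\lambda$, Schur's lemma defines $\gamma^\lambda_{\zeta\eta}\ge0$ by
$$\sum_{a<m}\|\mathrm{pr}_\zeta L_av\|^2=\gamma^\lambda_{\zeta\eta}\|v\|^2\qquad(v\in E'_\eta\subset E_\lambda).$$

Let $M=\operatorname{Hom}_K(E'_\eta,\mathbb C^m\otimes E_\lambda)$, normed so that isometries have norm one. It has two orthogonal decompositions into lines.

- By (2), there is a line $M_\nu$ for each $\nu\sim\lambda$ with $\eta\prec\nu$.
- There is the line spanned by $\iota:v\mapsto e\otimes v$. Its complement has a line $M'_\zeta$, coming from $\mathbb C^{m-1}\otimes E'_\zeta$, for each $\zeta\sim\eta$ with $\zeta\prec\lambda$. Here $\sim$ is defined for $K$ as for $G$.

Consider the Hermitian operator $\Omega=\frac{m-1}2-\sum_{a<b}L_{ab}\otimes L_{ab}$ on $M$. The Casimir $-\sum_{a<b}L_{ab}^2$ of $\mathfrak{so}(N)$ acts by $N-1$ on $\mathbb C^N$, and by $\sum_i\hat\kappa_i^2$ plus a constant on the module of weight $\kappa$. This gives three facts.

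- On $M_\nu$, the operator $\Omega$ has eigenvalue $\omega_\nu=\frac12\pm\hat\lambda_i$ for $\nu=\lambda\pm\delta_i$, and $\omega_\nu=0$ for a loop.
- The compression of $\Omega$ to $\iota^\perp$ acts on $M'_\zeta$ by $\omega'_\zeta=\mp\hat\eta_j$ for $\zeta=\eta\pm\delta_j$, and by $\omega'_\zeta=\frac12$ for a loop.
- Since $\Omega(e\otimes v)=\frac{m-1}2e\otimes v-\sum_ae_a\otimes L_av$, the component of $\Omega\iota$ in $M'_\zeta$ has squared norm $\gamma^\lambda_{\zeta\eta}$.

Put $\Gamma(u)=(\iota,(u-\Omega)^{-1}\iota)$, and let $\iota_\nu$ be the component of $\iota$ in $M_\nu$. The spectral theorem, Cramer's rule and the Schur complement formula give
$$\Gamma(u)=\sum_\nu\frac{\|\iota_\nu\|^2}{u-\omega_\nu}=\frac{\prod_\zeta(u-\omega'_\zeta)}{\prod_\nu(u-\omega_\nu)},\qquad
\frac1{\Gamma(u)}=u-\frac{m-1}2-\sum_\zeta\frac{\gamma^\lambda_{\zeta\eta}}{u-\omega'_\zeta}.\tag{8}$$
We claim that
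$$\Gamma(u)=\frac{b_u(\eta)}{b_{u-1/2}(\lambda)}\cdot\begin{cases}u-\frac12&m\text{ even},\\1/u&m\text{ odd}.\end{cases}\tag{9}$$
This is immediate if all formal neighbours $\nu$ and $\zeta$ occur. By (1), the missing ones are exactly those in the following table.

| Condition | Missing $\nu$ | Missing $\zeta$ |
|---|---|---|
| $\eta_j=\lambda_j$, $j<r$ | $\lambda-\delta_j$ | $\eta+\delta_j$ |
| $\eta_j=\lambda_{j+1}$, $j<s$ | $\lambda+\delta_{j+1}$ | $\eta-\delta_j$ |
| $m$ odd, $\pm\eta_r=\lambda_r>0$ | $\lambda-\delta_r$ | $\eta\pm\delta_r$ |
| $m$ odd, $\lambda_r=0$ | $\lambda-\delta_r,\ \lambda$ | $\eta+\delta_r,\ \eta-\delta_r$ |
| $m$ even, $\eta_s=\pm\lambda_r>0$ | $\lambda\pm\delta_r$ | $\eta-\delta_s$ |
| $m$ even, $\eta_s=0$ | $\lambda+\delta_r,\ \lambda-\delta_r$ | $\eta-\delta_s,\ \eta$ |

Within each row, all the values $\omega_\nu$ and $\omega'_\zeta$ coincide. So the missing factors cancel, and (9) always holds.

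By (2), the $(x,y)$ matrix entry of the projector of $\mathbb C^m\otimes E_\lambda$ onto $E_\nu$ is $c_{\lambda\nu}T_{\lambda\nu}(x)T_{\nu\lambda}(y)$ for some constant $c_{\lambda\nu}$. These entries sum to $\langle x,y\rangle\,\mathrm{id}$. Setting $x=y=e$ gives $\|\iota_\nu\|^2=c_{\lambda\nu}b_{\omega_\nu}(\eta)$. Choose $\eta\in X(\nu,\lambda)$ at which the symbol (3) is nonzero. The residue of (9) at $\omega_\nu$ then gives the stated value of $c_{\lambda\nu}$.

Two occurring eigenvalues $\omega_\nu$ coincide only when $m$ is even, $\lambda_r=0$ and $\nu=\lambda\pm\delta_r$. In that case the reflection $e\mapsto-e$ centralises $K$, preserves $E_\lambda$, and interchanges these two summands. Each therefore contributes half the residue, which again gives the stated value. This proves (c).

Next put $\chi(z)=z(z+\frac12)$ for even $m$ and $\chi(z)=1$ for odd $m$. Put $D_j=\prod_{k\ne j}(\hat\eta_j^2-\hat\eta_k^2)$. For a weight $\zeta=\eta\pm\delta_j\prec\lambda$ and $z=\pm\hat\eta_j$, the residue of $1/\Gamma$ at $-z$ gives
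$$\gamma^\lambda_{\zeta\eta}=-\frac{b_{z+1/2}(\lambda)}{2\chi(z)D_j}.\tag{10}$$
Two occurring values $\omega'_\zeta$ coincide only when $m$ is odd, $\eta_s=0$ and $\zeta=\eta\pm\delta_s$. These two terms are equal, by conjugation with $\mathrm{diag}(1,\dots,1,-1,-1)$. Halving the residue again gives (10).

### 5.2. Proof of Theorem 2(b)

**Step 1: the spherical Laplacian as a difference operator.** Let $F$ be a covariant with symbol $\phi N$, where $N$ is a function on $X=X(\mu,\lambda)$. Differentiating along great circles through $e$ gives
$$(\Delta_SF)(e)=\sum_{a<m}\bigl(L_a^2F(e)-2L_aF(e)L_a+F(e)L_a^2\bigr).$$
The outer terms multiply the symbol by a fixed function. So do the diagonal blocks of the $L_a$ in the middle term.

Let $\zeta=\eta\pm\delta_j\in X$. By (GT) and $K$-equivariance, the $(\zeta,\eta)$-blocks of the $L_a$ on $E_\mu$ are a common positive multiple of those on $E_\lambda$. The $L_a$ are skew-Hermitian. So, after dividing the symbol of $\Delta_SF$ at $\eta$ by $\phi(\eta)$, the coefficient of $N(\zeta)$ is
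$$2\sqrt{\gamma^\lambda_{\zeta\eta}\gamma^\mu_{\zeta\eta}}\;\phi(\zeta)/\phi(\eta).\tag{11}$$
This is positive by (GT) and (X2).

Put $z=\pm\hat\eta_j$ and $h=z+\frac12$. The product for $\phi$ telescopes:
$$\frac{\phi(\zeta)^2}{\phi(\eta)^2}=\prod_{i=1}^r\frac{(h-p_i)(h+q_i)}{(h-q_i)(h+p_i)}.$$
Define
$$\rho(z)=-\frac1{\chi(z)}\prod_{i=1}^r(z+\tfrac12-p_i)(z+\tfrac12+q_i).$$
By (10), the square of (11) is $(\rho(z)/D_j)^2$. By (X2), $h-p_i$ and $h+q_i$ have the same signs as $h-\hat\lambda_i$ and $h+\hat\lambda_i$. So $\rho(z)/D_j$ has the sign of $\gamma^\lambda_{\zeta\eta}$, which is positive. Hence (11) equals $\rho(z)/D_j$.

If instead $\eta\pm\delta_j\notin X$, then (1) shows that $h$ equals some $p_i$ or $-q_i$, so $\rho(z)=0$. This includes the case where $m$ is even and $z=-\frac12$, because then $p_r=q_r=0$ and the numerator of $\rho$ has a double zero.

Thus $\Delta_SF$ has symbol $\phi\,(\mathcal DN+\beta_0N)$, where $\beta_0$ is a function independent of $N$ and
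$$\mathcal DN(\eta)=\sum_{j}\sum_\pm\frac{\rho(\pm\hat\eta_j)}{D_j}\bigl(N(\eta\pm\delta_j)-N(\eta)\bigr).$$
By Theorem 1, the covariant of least degree has $N=1$. It is harmonic, since its Laplacian is a covariant of smaller degree. Hence $\beta_0$ is constant.

**Step 2: application to $N_{t,\epsilon}$.** Put $B=R\setminus\{t_1,\dots,t_s\}$, a set of distinct numbers that are at least $1$. Then
$$N_{t,\epsilon}(\eta)=\prod_jg(\hat\eta_j),\qquad g(z)=(\mathrm iz)^\epsilon\prod_{a\in B}(a^2-z^2).$$
Set $\tilde g(z)=\sum_\pm\rho(\pm z)\bigl(g(z\pm1)-g(z)\bigr)$. This has the parity of $g$. It is a polynomial: for even $m$, the possible simple poles at $0$ and $\pm\frac12$ cancel because $g$ and $\tilde g$ are even.

Since $\rho(z)=O(z^{2s})$, the even function $\tilde g/g$ is $O(z^{2s-1})$, hence $O(z^{2s-2})$. Put $g_a=g/(a^2-z^2)$. Partial fractions give
$$\frac{\tilde g(z)}{g(z)}=Q(z^2)+\sum_{a\in B}\frac{c_a}{a^2-z^2},\qquad\deg Q<s,$$
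where
$$c_a=\frac{\rho(a)g(a+1)+\rho(-a)g(a-1)}{g_a(a)}.$$
The first term of the numerator is always zero, because either $a+1\in B$ or $a=p_j-\frac12$ for some $j$. The second is zero unless $a=t_j+1$ for some $j$.

The sum $\sum_jQ(\hat\eta_j^2)/D_j$ is constant, and $\sum_j1/\bigl(D_j(a^2-\hat\eta_j^2)\bigr)=1/b_a(\eta)$. So, as rational functions of $\hat\eta$, and hence on $X$,
$$\mathcal DN_{t,\epsilon}=\sum_j\frac{\tilde g(\hat\eta_j)}{D_j}\prod_{k\ne j}g(\hat\eta_k)=\mathrm{const}\cdot N_{t,\epsilon}+\sum_{j:\ t_j+1\in R_j}c_{t_j+1}N_{t+\delta_j,\epsilon}.$$
For homogeneous functions of a fixed degree, $\Delta$ and $\Delta_S$ differ on the unit sphere by a scalar. Since $\Delta$ lowers degree, Theorem 1 shows that $\phi N_{t,\epsilon}$ has coefficient zero in the symbol of $\Delta[t,\epsilon]$. Therefore
$$\Delta[t,\epsilon]=\sum_{j:\ t_j+1\in R_j}c_{t_j+1}\,[t+\delta_j,\epsilon].$$

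**Step 3: the coefficients.** Let $a=t_j+1\in R_j$. Then $c_a=2h_j\,\rho(-a)\,g_a(t_j)/g_a(t_j+1)$. Telescoping along each string gives
$$\frac{g_a(t_j)}{g_a(t_j+1)}=2(t_j+1-\epsilon)\prod_{k=1}^s\frac{p_k-h_j}{p_k+h_j}\prod_{k\ne j}\frac{t_k+t_j+1}{t_k-t_j}.$$
Also
$$\rho(-a)=-\frac1{\chi(-a)}\prod_{i=1}^r(h_j+p_i)(h_j-q_i),$$
with $\chi(-a)=(t_j+1)h_j$ for even $m$. Multiplying these expressions gives (b). ∎

### 5.3. Proof of Theorem 2(d)

First work with one vector variable $y=(y_1,\dots,y_m)$. Let $F$ have degree $k\ge2$, and write $F=\pi F+|y|^2F'$. Modulo $|y|^2$,
$$\Delta F\equiv2(2k+m-4)F',\qquad\partial_aF\equiv\partial_a\pi F+2y_aF'.$$
Hence $\partial_a\pi F=\pi\bigl(\partial_aF-y_a\Delta F/(2k+m-4)\bigr)$. For $k\le1$ this holds without the last term.

We also have $2\partial_aF=\Delta(y_aF)-y_a\Delta F$. Therefore
$$T(\partial)\pi F=\pi(T^-F),\qquad\pi(T\,\pi F)=\pi(T^+F),$$
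and likewise for multiplication on the right. Insert the bilinear identity (c) between $F_j$ and $F_{j+1}$, with each argument a variable or a gradient. This gives the first formula of (d).

On harmonic polynomials of degree $k$, the operator $Y_b=\pi y_b$ equals $y_b-|y|^2\partial_b/(2k+m-2)$. Differentiating and applying $\pi$ gives
$$[\partial_a,Y_b]=\langle e_a,e_b\rangle-\frac2{2k+m-2}\,Y_a\partial_b .$$
Take $y=x_j$. Contract the index $a$ with $\pi x_i$ or $\partial_i$, and the index $b$ with $\pi x_l$ or $\partial_l$. This gives the second formula. ∎

## 6. Proof of Theorem 3

Let $\mathcal H\subset\mathcal K$ be the joint kernel of the $A_{ij}$. We use the theorem of Kashiwara and Vergne [KV]: for all $m$ and $n$,
$$\mathcal H\cong\bigoplus_{\sigma\in\Sigma}F_\sigma\otimes U_\sigma .$$
Here $F_\sigma$ is the irreducible $\mathfrak{gl}(n)$-module of highest weight $\sigma$, and $\mathfrak{gl}(n)$ acts by the $\langle x_i,\partial_j\rangle$. The summand indexed by $\sigma$ lies in total degree $|\sigma|$. Since these operators preserve $\mathcal H$, they agree on $\mathcal H$ with the $S_{ij}$ and $\mathbb E_j$.

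**Simplicity.** Let $U$ be an irreducible $O(m)$-module, and let $V$ be a nonzero $Z_n$-submodule of $\operatorname{Hom}_{O(m)}(U,\mathcal K)$. It is graded, and its vectors of least total degree are killed by all $A_{ij}$. Hence $U=U_\sigma$ for some $\sigma\in\Sigma$, this least degree is $|\sigma|$, and $V\supset F_\sigma$.

For the Fischer product, $C_{ij}^*=A_{ij}$ and $S_{ij}^*=S_{ji}$. The graded pieces are finite-dimensional, so $V^\perp$ is a complementary submodule. If it were nonzero, it would also contain $F_\sigma$, which is impossible. Thus $\mathbb V[\sigma]$ is simple. It determines $\sigma$, because the joint kernel of the $A_{ij}$ on it is $F_\sigma$.

**Bases.** By Theorem 1, the $\pi\Phi_\tau$ with $\tau$ ending at $\lambda$ form a basis of $\operatorname{Hom}_{SO(m)}(E_\lambda,\mathcal K)$.

For odd $m$, we have $O(m)=SO(m)\times\{\pm1\}$, and $-1$ acts on $U_\sigma$ by $(-1)^{|\sigma|}$. This gives the first case.

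For even $m$ and $\lambda_r>0$, the module $U_\sigma$ is induced from $E_\lambda$. Frobenius reciprocity gives the second case.

For the third case, let $g_0$ be the reflection $e\mapsto-e$. For each integral weight $\mu$, let $J_\mu:E_\mu\to E_{\bar\mu}$ act on $E'_\eta$ by $(-1)^{\sum\mu_i-\sum\eta_j}$. This map commutes with $K$, and by (GT) it anticommutes with $L_{m-1,m}$. Hence $J_\mu g=(g_0gg_0)J_\mu$ for $g\in SO(m)$. Also $J_{\bar\mu}J_\mu=1$.

The degree of $\Phi_\xi^{\mu\nu}$ has the parity of $\sum_i(\mu_i-\nu_i)$. Comparing symbols therefore gives
$$J_\mu\Phi_\xi^{\mu\nu}(g_0x)=\Phi_\xi^{\bar\mu\bar\nu}(x)J_\nu,\qquad\text{and so}\qquad\Phi_\tau(g_0x)=\Phi_{\bar\tau}(x)J_\lambda .$$
When $\lambda_r=0$, it follows that $\Phi_\tau\pm\Phi_{\bar\tau}$ is an $O(m)$-intertwiner for the extension of $E_\lambda$ in which $g_0$ acts by $\pm J_\lambda$.

It remains to identify the two extensions. The pattern that adds the rows of $\lambda$ one at a time is fixed by the bar and has total degree $|\lambda|$. The module $U_\lambda\otimes\det$ can occur only in larger degrees. So the plus sign corresponds to $U_\lambda$, which gives the third case.

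The same argument applies to the basis $|x|^{2c}\Phi_\tau$ of $\operatorname{Hom}_{SO(m)}(E_\lambda,\mathcal P)$. ∎

## 7. Two remarks

**Recovering [DER].** Let $n=2$, $W=\mathbb C$ and $m>4$. A pattern has $\lambda^1=(a)$, $\xi^2=(c)$ and $\lambda^2=(k,l)$, with $l\le c\le\min(a,k)$. Put $i=a-c$ and $j=k-c$. Then $i\ge0$, $0\le j\le k-l$, and $d(\tau)=(k+i-j,\ l+i+j)$. The type and bidegree determine $\tau$, so $\pi\Phi_\tau E_\tau$ is the summand $C_{12}^iS_{21}^j\mathcal H_{k,l}$ of [DER].

**Orthogonality.** The summand $\pi\Phi_\tau E_\tau$ has type $\lambda^j$ for the action of $G$ on $W$ and the first $j$ variables. So two summands are Fischer-orthogonal unless they have the same multidegree and the same $\lambda^1,\dots,\lambda^n$. In the setting of [DER] these data determine $\tau$. In general they do not, and we do not claim that the basis is orthogonal. The kernels $\Psi_\tau$ separate the remaining multiplicities.
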